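# A short proof of the quadratic interaction estimate for general systems of conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini and Modena proved that, in the Glimm scheme for any strictly hyperbolic system, the total change of wave speeds is at most a constant times the square of the initial total variation. We give a short proof whose only input from the theory of conservation laws is the construction of the Riemann solver. It uses no wave tracing, no optimization over orders of merging, and no cubic interaction functional. The uniform bound on the total variation comes out of the same argument.

## 1. Introduction

### 1.1 The theorem

Consider $u_t+f(u)_x=0$ with a right-continuous datum $u_0\in BV(\mathbb R;\mathbb R^n)$. The flux $f$ is of class $C^3$ near $0$, and $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_n(u)$ with unit eigenvectors $r_k(u)$. As in [8], we normalize so that
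$$0<\hat\lambda_{k-1}<\lambda_k(u)<\hat\lambda_k<1$$
for constants $\hat\lambda_0,\dots,\hat\lambda_n$. Neither genuine nonlinearity nor linear degeneracy is assumed.

The solution of a Riemann problem, recalled in §3, is a *fan* of $n$ waves, one of each family. A wave $\alpha$ may consist of many shocks and rarefactions. It has a signed strength $s$ and a speed function $\sigma_\alpha$, defined on the closed interval $\mathbf I(s)$ with endpoints $0$ and $s$.

For two waves $\alpha',\alpha''$ of one family, with strengths $s',s''$, define on $\mathbf I(s'+s'')$
$$
\sigma_{\alpha',\alpha''}(\tau)=
\begin{cases}
\sigma_{\alpha'}(\tau)&\text{if }\tau\in \mathbf I(s'),\\
\sigma_{\alpha''}(\tau-s')&\text{otherwise.}
\end{cases}
$$
In [8] this function is written $\sigma'\cup\sigma''$ if $s's''\ge0$, and $\sigma'\vartriangle\sigma''$ if $s's''<0$.

Let $(\alpha_k')$, $(\alpha_k'')$, $(\alpha_k)$ be the fans of $(u^L,u^M)$, $(u^M,u^R)$, $(u^L,u^R)$, with strengths $s_k',s_k'',s_k$. The *change of speed* is
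$$
\Delta\sigma_k(u^L,u^M,u^R)=\big\|\sigma_{\alpha_k',\alpha_k''}-\sigma_{\alpha_k}\big\|_{L^1(\mathbf I(s_k'+s_k'')\cap \mathbf I(s_k))}.
$$

The Glimm scheme with mesh $\varepsilon$ and sampling sequence $\vartheta_i\in[0,1]$ starts from $u^{0,m}=u_0(m\varepsilon)$. For $i\ge1$, the state $u^{i,m}$ is the value of the solution of the Riemann problem $(u^{i-1,m-1},u^{i-1,m})$ on the ray of speed $\vartheta_i$.

**Theorem.** *There are $\delta,C>0$, depending only on $f$, with the following property. If $\|u_0\|_\infty+\mathrm{TV}(u_0)\le\delta$, then for every $\varepsilon$ and every sampling sequence the scheme is defined for all $i$, its total variation is at most $C\,\mathrm{TV}(u_0)$, and*
$$
\sum_{k=1}^n\sum_{i\ge1}\sum_{m\in\mathbb Z}\Delta\sigma_k\big(u^{i,m-1},u^{i-1,m-1},u^{i,m}\big)\le C\,\mathrm{TV}(u_0)^2. \tag{1}
$$

Estimate (1) is Theorem 1.1 of Bianchini and Modena [8].

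### 1.2 Earlier proofs

For genuinely nonlinear or linearly degenerate fields, such estimates go back to Glimm [9] and Liu [11]. For general fluxes, Bianchini [4] bounded the total variation by means of a cubic functional. Quadratic estimates were proposed in [1, 10], with gaps that are discussed in [6].

Bianchini and Modena proved the estimate for scalar laws [6], for a triangular system [7], and in general [8]. Their proof traces every infinitesimal wave and assigns to each pair of waves a weight that depends on its history. Modena [12] removed the dependence on the past, but kept the wave tracing.

The simplest proof known to us is the recent one of Baitenov and Modena [2, 3]. They attach to each wave a *cost*, defined as a supremum, over all orders of assembling the wave from pieces, of a sum of heights above convex envelopes. They develop its properties in [2]. In [3] they combine it with the total variation, Glimm's transversal functional and the cubic functional, and obtain a potential for systems that is local in time. They also prove further properties of that potential on general $BV$ functions, which we do not address.

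### 1.3 What is new

The theorem is known. The proof is simpler in three respects.

1. **The scalar part is one short lemma.** We attach to a wave the least mass of a weight on pairs of points that pays for every possible merger. This definition involves no recursion, and the properties we need take a few lines each (Lemma 2).

2. **The local analysis for systems rests on one stability inequality.** We parametrize all waves, of either sign, on $[0,1]$. Lemma 3(b) then covers changes of base point, changes of strength, cancellations and mergers. A parallelogram rule reduces the interaction of two fans to the case of one family, without exchanging waves one pair at a time.

3. **The cubic theory is not needed.** Both [8] and [3] use the cubic functional of [4]. We use neither that functional nor its interaction estimates, and we assume no bound on the total variation of the scheme.

Several ideas are borrowed. Subtracting from the potential a quantity that is superadditive, additive at contact points and stable in the flux is the strategy of [2, 3]. Our infimum is a dual counterpart of their supremum. From [8, §§2–3] come the use of the $L^1$ norm for speeds, formula (6), and the computation of the defect of two concatenated waves in terms of the height above the convex envelope. The final induction is Glimm's [9]. Everything we need from these sources is proved below.

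## 2. Convex envelopes and the cheapest weight

From now on $t$ is a parameter along a wave, not time, and a dot denotes $d/dt$.

Let $I$ be a compact interval, let $g\in C^1(I)$, and let $G=\operatorname{conv}_I g$ be the largest convex minorant of $g$. A *contact point* is a point where $G=g$. Recall that $G\in C^1(I)$, that the endpoints of $I$ are contact points, and that $G$ is affine on each component of $\{G<g\}$. The following facts are also classical.

**Lemma 1.**

(a) *If $c$ is a contact point and $x<c<y$ lie in $I$, then $\operatorname{conv}_{[x,y]}g$ equals $\operatorname{conv}_{[x,c]}g$ on $[x,c]$ and $\operatorname{conv}_{[c,y]}g$ on $[c,y]$.*

(b) *On every subinterval, $\operatorname{osc}\dot G\le\operatorname{osc}\dot g$.*

(c) *If $g_1,g_2\in C^1(I)$ have envelopes $G_1,G_2$, then $\|\dot G_1-\dot G_2\|_{L^1}\le\|\dot g_1-\dot g_2\|_{L^1}$.*

*Proof.* (a) Both partial envelopes lie above the tangent to $G$ at $c$ and touch it at $c$. Together they therefore form a convex minorant of $g$ on $[x,y]$, and it dominates every other one.

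(b) If $\dot G(x)<\xi<\dot G(y)$, a minimizer of $g(t)-\xi t$ on $I$ also minimizes $G(t)-\xi t$. It therefore lies in $(x,y)$, and $\dot g=\xi$ there.

(c) Let $(x,y)$ be a component of $\{\dot G_1>\dot G_2\}$ in the interior of $I$. Either $x$ is an endpoint of $I$, or $\dot G_1(t)>\dot G_2(t)\ge\dot G_2(x)=\dot G_1(x)$ for $t\in(x,y)$. In both cases $G_1(x)=g_1(x)$. Likewise $G_2(y)=g_2(y)$. Since $G_1\le g_1$ and $G_2\le g_2$,
$$\int_x^y(\dot G_1-\dot G_2)\le\int_x^y(\dot g_1-\dot g_2).$$
Sum over the components, and do the same with the indices exchanged. ∎

Now let $g\in C^{1,1}(I)$. For $x<c<y$ in $I$, put
$$H_g(x,c,y)=g(c)-(\operatorname{conv}_{[x,y]}g)(c)\ge0 .$$
A *weight for $g$ on $I$* is an integrable function $w\ge0$ on the triangle $\{(a,b)\in I^2:a<b\}$ such that
$$
\int_x^c\!\!\int_c^y w(a,b)\,db\,da\ \ge\ H_g(x,c,y)\qquad\text{for all }x<c<y\text{ in }I. \tag{2}
$$
Define
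$$
\Phi(g,I)=\inf\Big\{\iint w\ :\ w\text{ is a weight for }g\text{ on }I\Big\}.
$$
This quantity is positively homogeneous in $g$. It is unchanged by adding an affine function to $g$, and by an increasing affine change of the variable.

**Lemma 2.**

(a) *We have $0\le\Phi(g,I)\le|I|\,\|\ddot g\|_{L^1}$ and $|\Phi(g_1,I)-\Phi(g_2,I)|\le|I|\,\|\ddot g_1-\ddot g_2\|_{L^1}$.*

(b) *If an interior point $c$ divides $I$ into $I'$ and $I''$, then*
$$\Phi(g,I)\ \ge\ \Phi(g,I')+\Phi(g,I'')+(g-\operatorname{conv}_Ig)(c),$$
*with equality if $c$ is a contact point.*

*Proof.* (a) The function $w(a,b)=|\ddot g(a)|+|\ddot g(b)|$ has mass $|I|\,\|\ddot g\|_{L^1}$. To check (2), subtract an affine function so that $g(c)=\dot g(c)=0$, and put $\mu'=\int_x^c|\ddot g|$ and $\mu''=\int_c^y|\ddot g|$. On $[x,y]$,
$$g(t)\ge-\mu'(y-t)-\mu''(t-x).$$
The right side is affine, so $H_g(x,c,y)\le\mu'(y-c)+\mu''(c-x)$. This bound is exactly the left side of (2), which proves the first claim.

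Since $H_{g_1+g_2}\le H_{g_1}+H_{g_2}$, a sum of weights is a weight for the sum. Thus $\Phi$ is subadditive in $g$, and the second claim follows from the first.

(b) A weight on $I$ restricts to weights on $I'$ and $I''$. By (2), its mass on the remaining rectangle $I'\times I''$ is at least $(g-\operatorname{conv}_Ig)(c)$. This proves the inequality.

If $c$ is a contact point, take weights on $I'$ and $I''$ and extend them by zero to $I'\times I''$. We must check (2) for triples $x<t<y$ with $x<c<y$. By Lemma 1(a), $H_g(x,t,y)$ equals $H_g(x,t,c)$, $0$ or $H_g(c,t,y)$ according as $t<c$, $t=c$ or $t>c$. So the extension is a weight on $I$, and equality follows. ∎

*Remark.* Glimm's functional corresponds to a constant weight on the pairs lying in one shock. For a nonconvex flux that choice is unstable, because a small perturbation can split a large shock. Lemma 2(a) says that the least possible mass is stable. The rectangles in (2) that arise from one order of merging do not overlap, so the cost of [2] is at most $\Phi$. We do not use this comparison.

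## 3. Waves

Below, $C$ denotes constants depending only on $f$. All states and strengths are $O(\eta)$, where $\eta$ is small in terms of $f$, and the constants do not grow as $\eta$ decreases. The norm $\|\cdot\|$ is that of $L^1(0,1)$, summed over components.

### 3.1 The Riemann solver

We use the following three facts from Bianchini and Bressan [5, §§4 and 14]. They define the objects that appear in the theorem.

**(R1)** For each $k$ there are $C^2$ maps $\tilde r_k$ and $\tilde\lambda_k$, with values in $\mathbb R^n$ and $\mathbb R$, defined on a set
$$\mathcal U_k=\{(u,v,\sigma)\in\mathbb R^n\times\mathbb R\times\mathbb R:\ |u|,\ |v|,\ |\sigma-\lambda_k(0)|\le\rho\},$$
such that
$$\tilde r_k(u,0,\sigma)=r_k(u),\qquad\tilde\lambda_k(u,0,\sigma)=\lambda_k(u). \tag{3}$$

We drop $k$ when only one family is involved. A *curve* is a measurable map $\gamma=(u,v,\sigma):[0,1]\to\mathcal U$ for which $\tilde\lambda(\gamma)$ is continuous. Its *flux* is $g(t)=\int_0^t\tilde\lambda(\gamma)$. With $G=\operatorname{conv}_{[0,1]}g$, put
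$$
\mathcal T_{p,s}\gamma=\Big(p+s\int_0^t\tilde r(\gamma),\ \ s\,(g-G),\ \ \dot G\Big). \tag{4}
$$

**(R2)** For small $p\in\mathbb R^n$ and $s\in\mathbb R$, the map $\mathcal T_{p,s}$ has a continuous fixed point $\gamma=(u,v,\sigma)$.

We call $\gamma$ the *profile* of the wave $\alpha=(p,s)$. It is unique, as Lemma 3(b) also shows. The wave has left state $p$, right state $T^k_sp=u(1)$, and speed function $\sigma_\alpha(st)=\sigma(t)$. This is the usual fixed point problem after the substitution $\tau=st$. For $s<0$, the substitution turns the usual concave envelope into a convex one.

**(R3)** For small $u^L,u^R$ there are unique small $s_1,\dots,s_n$ such that the states $p_1=u^L$, $p_{k+1}=T^k_{s_k}p_k$ satisfy $p_{n+1}=u^R$. The waves $\alpha_k=(p_k,s_k)$ form the fan of $(u^L,u^R)$. On a ray of speed $\xi\in[\hat\lambda_{k-1},\hat\lambda_k]$ the solution equals $u(c)$, where $(u,v,\sigma)$ is the profile of $\alpha_k$ and
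$$c=\max\big(\{0\}\cup\{t:\sigma(t)\le\xi\}\big).$$
It equals $u^L$ for $\xi<\hat\lambda_0$ and $u^R$ for $\xi>\hat\lambda_n$.

*Remark on regularity.* The assumption $f\in C^3$ suffices for (R1). Put $A=Df$ and write the travelling wave equation $u_{xx}=(A(u)-\sigma)u_x$ with $u_x=vr$, $|r|=1$:
$$u_x=vr,\qquad v_x=(\langle r,Ar\rangle-\sigma)v,\qquad\sigma_x=0,\qquad r_x=Ar-\langle r,Ar\rangle r .$$
This vector field is $C^2$. Its linearization at $(0,0,\lambda_k(0),r_k(0))$ is block triangular. The $(u,v,\sigma)$ block is nilpotent, and the $r$ block has the nonzero real eigenvalues $\lambda_j(0)-\lambda_k(0)$, $j\ne k$. The centre manifold theorem [13] gives a locally invariant $C^2$ graph $r=\tilde r_k(u,v,\sigma)$ containing all nearby equilibria $(u,0,\sigma,r_k(u))$. With $\tilde\lambda_k=\langle\tilde r_k,A\tilde r_k\rangle$, this gives (3).

### 3.2 Stability of profiles

By (3), $|\partial_\sigma\tilde\lambda|\le C|v|$. Changing first $\sigma$ and then $(u,v)$, we get
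$$
|\tilde\lambda(u,v,\sigma)-\tilde\lambda(\bar u,\bar v,\bar\sigma)|\le C\big(|u-\bar u|+|v-\bar v|+|v|\,|\sigma-\bar\sigma|\big). \tag{5}
$$
Let $\kappa=D_u\tilde\lambda\cdot\tilde r+(\tilde\lambda-\sigma)\,\partial_v\tilde\lambda$. This is a Lipschitz function on $\mathcal U$.

**Lemma 3.** *Let $\gamma$ be a profile of $(p,s)$, with flux $g$.*

(a) *The curve $\gamma$ is Lipschitz with constant $C|s|$, and*
$$\ddot g=s\,\kappa(\gamma)\quad\text{a.e.} \tag{6}$$

(b) *Every curve $\bar\gamma$ satisfies $\|\gamma-\bar\gamma\|\le C\,\|\mathcal T_{p,s}\bar\gamma-\bar\gamma\|$.*

*Proof.* (a) By (4), $\dot u=s\tilde r(\gamma)$, $\dot v=s(\tilde\lambda(\gamma)-\sigma)$ and $|v|\le C|s|$. On any subinterval $S$, Lemma 1(b) and (5) give
$$\operatorname{osc}_S\sigma\le\operatorname{osc}_S\dot g\le C|s|\big(|S|+\operatorname{osc}_S\sigma\big).$$
As $s$ is small, $\sigma$ is also Lipschitz with constant $C|s|$.

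The chain rule now gives (6), because the term $\partial_\sigma\tilde\lambda\;\dot\sigma$ vanishes. Indeed, $\partial_\sigma\tilde\lambda=0$ where $v=0$, and $\sigma$ is locally constant where $v\ne0$.

(b) Let $\bar g$ be the flux of $\bar\gamma$, and put
$$e=\|\mathcal T_{p,s}\bar\gamma-\bar\gamma\|,\qquad X=\|u-\bar u\|+\|v-\bar v\|,\qquad Y=\|\sigma-\bar\sigma\|.$$
By (5), $\|\dot g-\dot{\bar g}\|\le C(X+|s|Y)$. Write
$$\gamma-\bar\gamma=(\mathcal T_{p,s}\gamma-\mathcal T_{p,s}\bar\gamma)+(\mathcal T_{p,s}\bar\gamma-\bar\gamma).$$
The second component of (4) equals $s\int_0^t(\dot g-\dot G)$. So Lemma 1(c) gives
$$X\le e+C|s|(X+Y),\qquad Y\le e+C(X+|s|Y).$$
Inserting the first inequality into the second, we find $X+Y\le Ce+C|s|(X+Y)$. The last term can be absorbed. ∎

For a wave $\alpha=(p,s)$ with profile $\gamma$ and flux $g$, define
$$
R(\alpha)=\int_0^1\tilde r(\gamma),\qquad J(\alpha)=sR(\alpha),\qquad B(\alpha)=|s|\,\Phi(g,[0,1]).
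$$
Thus $J(\alpha)=T_sp-p$ is the jump across the wave. For two waves of one family, write $|\alpha-\bar\alpha|=|p-\bar p|+|s-\bar s|$.

**Corollary 4.** *Let $\alpha=(p,s)$ and $\bar\alpha=(\bar p,\bar s)$ belong to one family.*

(a) *$|R(\alpha)-R(\bar\alpha)|\le C|\alpha-\bar\alpha|$. In particular, $T_sp$ is Lipschitz in $(p,s)$.*

(b) *$0\le B(\alpha)\le Cs^2$ and $|B(\alpha)-B(\bar\alpha)|\le C(|s|+|\bar s|)\,|\alpha-\bar\alpha|$.*

(c) *If $s\bar s>0$ and $\tau_0+\mathbf I(s)\subset\mathbf I(\bar s)$, then*
$$\|\sigma_\alpha-\sigma_{\bar\alpha}(\tau_0+\cdot)\|_{L^1(\mathbf I(s))}\le C|s|\,|\alpha-\bar\alpha|.$$

(d) *The map $\Psi(\mathbf s)=T^n_{s_n}\cdots T^1_{s_1}u^L$ satisfies $|\mathbf s-\bar{\mathbf s}|\le C|\Psi(\mathbf s)-\Psi(\bar{\mathbf s})|$. In particular, the fan of $(u^L,u^R)$ has $\sum_k|s_k|\le C|u^R-u^L|$.*

*Proof.* The profile $\bar\gamma$ of $\bar\alpha$ equals $\mathcal T_{\bar p,\bar s}\bar\gamma$, and (4) is affine in $(p,s)$ with bounded coefficients. So Lemma 3(b) gives
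$$\|\gamma-\bar\gamma\|\le C|\alpha-\bar\alpha|. \tag{7}$$
This proves (a).

By Lemma 2(a), (6) and (7), the quantity $\Phi(g,[0,1])$ is at most $C|s|$ and is a Lipschitz function of $\alpha$. This proves (b).

The norm in (c) equals $|s|\int_0^1|\sigma(t)-\bar\sigma(\bar t)|\,dt$, where $\bar t=(\tau_0+st)/\bar s$. The inclusion of intervals gives $|\bar t-t|\le|s-\bar s|/|\bar s|$. Since $\bar\sigma$ is Lipschitz with constant $C|\bar s|$, (c) follows from (7).

For (d), let $\alpha_k$ be the successive waves in $\Psi(\mathbf s)$, and write
$$\Psi(\mathbf s)=u^L+\sum_ks_kr_k(0)+\sum_ks_k\big(R(\alpha_k)-r_k(0)\big).$$
The first sum is an invertible linear map of $\mathbf s$. By (a) and (3), each term of the second sum is a product of two Lipschitz functions of size $O(\eta)$. That sum therefore has Lipschitz constant $O(\eta)$, and (d) follows. ∎

### 3.3 Cutting a wave

Let $\gamma$ be a curve with flux $g$, and let $S=[x,y]\subset[0,1]$. The curve $\gamma_S(t)=\gamma(x+|S|t)$ has flux $\big(g(x+|S|t)-g(x)\big)/|S|$. Hence $\gamma_S$ is the profile of the wave $\beta=(u(x),|S|s)$ exactly when, on $S$,
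$$
u=u(x)+s\int_x^t\tilde r(\gamma),\qquad v=s\,(g-\operatorname{conv}_Sg),\qquad\sigma=\frac{d}{dt}\operatorname{conv}_Sg. \tag{8}
$$
In that case the scaling properties of $\Phi$ and (6) give
$$
B(\beta)=|s|\,\Phi(g,S),\qquad\ddot g=s\,\kappa(\gamma)\ \text{ a.e. on }S. \tag{9}
$$

**Lemma 5.** *Let $u^*$ be the value of the solution of $(u^L,u^R)$ on a ray. Ignore waves of zero strength. Then the fans of $(u^L,u^*)$ and $(u^*,u^R)$ together consist of the waves of $(u^L,u^R)$ in the same order, except that one wave $\alpha=(p,s)$ may be replaced by*
$$\alpha'=(p,cs),\qquad\alpha''=(u^*,(1-c)s),\qquad 0<c<1.$$
*In that case $B(\alpha)=B(\alpha')+B(\alpha'')$.*

*Proof.* If $u^*$ is one of the states $p_k$, use the uniqueness in (R3). Otherwise $u^*=u(c)$ with $c\in(0,1)$ as in (R3). Then $\sigma$ is not constant near $c$, so $c$ is a contact point of $g$.

By Lemma 1(a), (8) holds on $[0,c]$ and on $[c,1]$. The two pieces are therefore the profiles of $\alpha'$ and $\alpha''$, and the uniqueness in (R3) identifies the two fans. The additivity of $B$ follows from (9) and the case of equality in Lemma 2(b). ∎

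## 4. Interactions

We write $a^\pm=\max(\pm a,0)$.

**Lemma 6 (one family).** *Let $\alpha'=(p,s')$, $\alpha''=(T_{s'}p,s'')$ and $\alpha=(p,s)$ belong to one family, with $s=s'+s''$. Put $d=(s's'')^-$. There is $h\ge0$ such that*
$$
|J(\alpha)-J(\alpha')-J(\alpha'')|+\|\sigma_\alpha-\sigma_{\alpha',\alpha''}\|_{L^1(\mathbf I(s))}\le C(h+d), \tag{10}
$$
$$
B(\alpha)-B(\alpha')-B(\alpha'')\ge h-Cd. \tag{11}
$$

*Proof.* If $s's''=0$, both left sides vanish and we take $h=0$.

*Opposite signs.* Again take $h=0$. We have $|\alpha-\alpha'|=|s''|$ and $|\alpha-\alpha''|\le C|s'|$. By Corollary 4(a),
$$J(\alpha)-J(\alpha')-J(\alpha'')=s'\big(R(\alpha)-R(\alpha')\big)+s''\big(R(\alpha)-R(\alpha'')\big)=O(d).$$
Now compare $\alpha$ with the stronger of the two incoming waves, which lies at distance at most $C\min(|s'|,|s''|)$ from it. If $s\neq0$, Corollary 4(c), with $\tau_0=0$ for $\alpha'$ or $\tau_0=-s'$ for $\alpha''$, bounds the speed term by $Cd$. If $s=0$, that term vanishes.

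By Corollary 4(b), the values of $B$ on $\alpha$ and on the stronger wave differ by at most $Cd$. The weaker wave has $B\le C\min(|s'|,|s''|)^2\le Cd$. This proves (11).

*Equal signs.* Let $c=s'/s$. Let $\bar\gamma$ run through the profile of $\alpha'$ on $[0,c]$ and through that of $\alpha''$ on $(c,1]$, each affinely reparametrized. At $c$, the components $\bar u,\bar v$ are continuous and $\bar v=0$. So $\tilde\lambda(\bar\gamma)$ is continuous by (3), and $\bar\gamma$ is a curve.

Formulas (8) and (9) hold for $\bar\gamma$ on both pieces. In particular, its flux $\bar g$ is $C^{1,1}$, with $\ddot{\bar g}=s\kappa(\bar\gamma)$.

Let $\bar G=\operatorname{conv}_{[0,1]}\bar g$ and $H=\bar g(c)-\bar G(c)$. Define
$$\varphi=\operatorname{conv}_S\bar g-\bar G\quad\text{on each of }S=[0,c]\text{ and }S=[c,1].$$
Comparing (8) with (4), we obtain
$$\mathcal T_{p,s}\bar\gamma-\bar\gamma=(0,\ s\varphi,\ -\dot\varphi).$$

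Let $x\le c\le y$ be the contact points of $\bar g$ nearest to $c$ on either side. By Lemma 1(a), $\varphi=0$ outside $(x,y)$. On $[x,y]$ the function $\bar G$ is affine, so $\varphi$ is nonnegative and convex on each of $[x,c]$ and $[c,y]$. Thus $\varphi$ rises monotonically from $0$ to $\varphi(c)=H$ and then falls monotonically to $0$. Hence $\|\varphi\|\le H$ and $\|\dot\varphi\|=2H$.

By Lemma 3(b), the profile $\gamma$ of $\alpha$ satisfies
$$\|\gamma-\bar\gamma\|\le CH .$$
The left side of (10) therefore equals
$$|s|\,\Big|\int_0^1\big(\tilde r(\gamma)-\tilde r(\bar\gamma)\big)\Big|+|s|\,\|\sigma-\bar\sigma\|\ \le\ C|s|H.$$
Also, the flux $g$ of $\gamma$ satisfies $\|\ddot g-\ddot{\bar g}\|=|s|\,\|\kappa(\gamma)-\kappa(\bar\gamma)\|\le C|s|H$. Both parts of Lemma 2 then give
$$\Phi(g,[0,1])\ge\Phi(\bar g,[0,1])-C|s|H\ge\Phi(\bar g,[0,c])+\Phi(\bar g,[c,1])+\tfrac12H.$$
Multiply by $|s|$ and use (9). This proves (10) and (11) with $h=|s|H/2$. ∎

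Now let $\alpha_k'=(p_k',s_k')$, $\alpha_k''=(p_k'',s_k'')$ and $\alpha_k=(p_k,s_k)$ be the fans of $(u^L,u^M)$, $(u^M,u^R)$ and $(u^L,u^R)$. Put
$$
N=\sum_{j<k}|s_k's_j''|+\sum_k(s_k's_k'')^-,\qquad
\Delta B=\sum_k\big(B(\alpha_k)-B(\alpha_k')-B(\alpha_k'')\big).
$$

**Proposition 7 (two fans).** *There is $K>0$, depending only on $f$, such that $E:=KN+\Delta B$ is nonnegative and*
$$
\sum_k|s_k-s_k'-s_k''|+\sum_k\Delta\sigma_k(u^L,u^M,u^R)\le CE. \tag{12}
$$

*Proof.* For $1\le k\le n+1$, define states by the parallelogram rule
$$z_k=p_k'+p_k''-u^M.$$
Then $z_1=u^L$, $z_{n+1}=u^R$ and $z_{k+1}-z_k=J(\alpha_k')+J(\alpha_k'')$. Consider the $k$-waves
$$\beta_k'=(z_k,s_k'),\qquad\beta_k''=(z_k+J(\beta_k'),s_k''),\qquad\beta_k=(z_k,s_k'+s_k'').$$

*Step 1: moving the incoming waves.* We have
$$|\beta_k'-\alpha_k'|=|p_k''-u^M|\le C\sum_{j<k}|s_j''|,$$
so $|s_k'|\,|\beta_k'-\alpha_k'|\le CN$. Using this and Corollary 4(a),
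$$|\beta_k''-\alpha_k''|=\big|(p_{k+1}'-u^M)+J(\beta_k')-J(\alpha_k')\big|\le C\sum_{j>k}|s_j'|+CN,$$
so $|s_k''|\,|\beta_k''-\alpha_k''|\le CN$ as well.

By Corollary 4(a)–(c), replacing $\alpha_k',\alpha_k''$ with $\beta_k',\beta_k''$ changes their jumps, their values of $B$, and their speed functions in $L^1$ by at most $CN$.

*Step 2: merging each family.* Apply Lemma 6 to $\beta_k',\beta_k'',\beta_k$, obtaining $h_k\ge0$. Put $D=N+\sum_kh_k$. Together with Step 1, the lemma gives
$$
\big|T^k_{s_k'+s_k''}z_k-z_{k+1}\big|+\|\sigma_{\beta_k}-\sigma_{\alpha_k',\alpha_k''}\|_{L^1(\mathbf I(s_k'+s_k''))}\le CD, \tag{13}
$$
$$
B(\beta_k)-B(\alpha_k')-B(\alpha_k'')\ge h_k-CN. \tag{14}
$$

*Step 3: comparing with the outgoing fan.* Let $y_1=u^L$ and $y_{k+1}=T^k_{s_k'+s_k''}y_k$. By (13) and Corollary 4(a), induction on $k$ gives $|y_k-z_k|\le CD$. In particular $|y_{n+1}-u^R|\le CD$, so Corollary 4(d) yields
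$$\sum_k|s_k-s_k'-s_k''|\le CD.$$
Then $|p_k-y_k|\le CD$ by Corollary 4(a), and hence $|\alpha_k-\beta_k|\le CD$.

If $s_k(s_k'+s_k'')>0$, then (13) and Corollary 4(c) with $\tau_0=0$ give $\Delta\sigma_k\le CD$. Otherwise $\Delta\sigma_k=0$. So the left side of (12) is at most $CD$.

Finally, Corollary 4(b) gives $|B(\alpha_k)-B(\beta_k)|\le C\eta D$. Summing (14), we get
$$\Delta B\ge(D-N)-CN-C\eta D\ge\tfrac12D-KN$$
for small $\eta$ and a suitable $K$. Thus $0\le D\le2E$, which proves the proposition. ∎

## 5. Proof of the theorem

The state $u^{i,m}$ depends only on $u^{0,m-i},\dots,u^{0,m}$. Any finite part of the scheme is therefore unchanged if we continue the initial sequence by its two end values outside a large finite range. This increases neither its supremum nor its variation. We may thus assume that each row of the scheme has finitely many nonzero waves.

One passes from row $i-1$ to row $i$ by finitely many nontrivial operations of two kinds, which we perform one at a time.

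- First, *cut* each fan $(u^{i-1,m-1},u^{i-1,m})$ at the state $u^{i,m}$.
- Then, for each $m$, *merge* the adjacent fans $(u^{i,m-1},u^{i-1,m-1})$ and $(u^{i-1,m-1},u^{i,m})$ into the fan $(u^{i,m-1},u^{i,m})$.

At every stage we have an ordered list of waves. Call two waves *approaching* if the left one has the larger family index, or if they have the same family and opposite signs. Define
$$
V=\sum_\alpha|s_\alpha|,\qquad Q=\sum_{\{\alpha,\beta\}\text{ approaching}}|s_\alpha s_\beta|,\qquad\Upsilon=KQ-\sum_\alpha B(\alpha).
$$
By Corollary 4(b), $|\Upsilon|\le CV^2$. By Corollary 4(d), the initial value $V_0$ is at most $C\,\mathrm{TV}(u_0)$.

All states lie within $CV$ of the leftmost state, which never changes. So, if $\delta$ is small, the next operation is defined and the results above apply whenever $V\le2V_0$.

**A cut** changes none of $V,Q,\Upsilon$. This follows from Lemma 5, since the two pieces of a wave do not approach each other.

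**A merge** increases $V$ by at most $CE$, by (12). The pairs within the two incoming fans contribute $N$ to $Q$, and the outgoing fan contains no approaching pair.

Now fix any other wave $\beta$ and a family $k$. A $k$-wave of strength $s$ at the place of the merge contributes $|s_\beta|\psi(s)$ to $Q$ through its pair with $\beta$. Here $\psi(s)$ is one of $0$, $|s|$, $s^+$, $s^-$, and the choice depends only on $\beta$ and $k$. Each of these functions is subadditive and $1$-Lipschitz, so
$$\psi(s_k)\le\psi(s_k')+\psi(s_k'')+|s_k-s_k'-s_k''|.$$
By (12), $\Delta Q\le-N+CVE$. Hence, if $V\le2V_0$ before the merge and $\delta$ is small,
$$
\Delta\Upsilon\le-KN-\Delta B+CVE=-(1-CV)E\le-\tfrac12E. \tag{15}
$$

**Induction.** Number the merges consecutively. Let $E_j$ be the value of $E$ at the $j$-th merge, and let $V_j,\Upsilon_j$ be the values just after it.

Suppose that $V_j\le2V_0$ for all $j<\ell$. Corollary 4(d) gives the crude bound $V_\ell\le CV_{\ell-1}\le CV_0$. Summing (15),
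$$
\sum_{j\le\ell}E_j\le2(\Upsilon_0-\Upsilon_\ell)\le CV_0^2, \tag{16}
$$
with $C$ independent of $\ell$. Therefore $V_\ell\le V_0+CV_0^2\le2V_0$ if $\delta$ is small, and the induction continues.

So the scheme is defined for all $i$, its total variation is at most $CV_0\le C\,\mathrm{TV}(u_0)$, and (16) holds for every $\ell$. By (12), the left side of (1) is at most
$$C\sum_jE_j\le CV_0^2\le C\,\mathrm{TV}(u_0)^2 .$$
This proves the theorem. ∎
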